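\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\xb}{x_{\mathbf{b}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}
\title{\textbf{Partial Regularity of All Orders for\\ Boltzmann Equation in Non-Convex Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-convex wall creates discontinuities in solutions of the Boltzmann equation, and the known regularity theory in such domains stops at BV. Consider a bounded solution of any size, steady or unsteady, in an arbitrary smooth bounded domain, with smooth data and in-flow, diffuse or Cercignani--Lampis boundary conditions. We prove that it has Taylor expansions of every order outside a set of Hausdorff codimension one, and that it lies in the Besov space $B^s_{p,p}$ whenever $0<p<\infty$ and $0<s<1/p$. Both statements are optimal. The pointwise formulation is necessary: there is a smooth domain in which the singular support of a solution has positive measure.
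\end{abstract}

\section{Introduction}
The distribution $F(t,x,v)$ of a rarefied gas in a container $\Omega\subset\R^3$ obeys
\begin{equation}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad Q(f_1,f_2)=Q_+(f_1,f_2)-\nu[f_1]f_2,\label{boltzmann}
\end{equation}
where
\begin{equation*}
Q_+(f_1,f_2)=\int_{\R^3}\int_{\mathbb{S}^2}Bf_1(u')f_2(v')\,d\omega du,\qquad
\nu[f]=\int_{\R^3}\int_{\mathbb{S}^2}Bf(u)\,d\omega du,
\end{equation*}
$u'=u+[(v-u)\cdot\omega]\omega$ and $v'=v-[(v-u)\cdot\omega]\omega$. We take a cutoff kernel
\begin{equation*}
B=|v-u|^{\gamma}q_0\Big(\frac{|(v-u)\cdot\omega|}{|v-u|}\Big),\qquad 0\le\gamma\le1,\qquad 0\le q_0\in C^\infty([0,1]).
\end{equation*}
Hard spheres correspond to $\gamma=1$ and $q_0(s)=s$.

Let $n(x)$ be the outward normal. On $\gamma_-=\{(x,v)\in\partial\Omega\times\R^3:n(x)\cdot v<0\}$ we impose
\begin{equation}
F=J[F],\qquad J[f](t,x,v)=G(t,x,v)+\int_{\R^3}R(t,x,v,u)f(t,x,u)(n(x)\cdot u)_+du.\label{bc}
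\end{equation}
This contains three standard wall laws and their combinations.
\begin{enumerate}
\item \textbf{In-flow injection}: $R=0$.
\item \textbf{Diffuse reflection}: $G=0$ and $R=(2\pi T_w^2)^{-1}e^{-|v|^2/2T_w}$, with any smooth wall temperature $T_w(t,x)>0$.
\item \textbf{Cercignani--Lampis reflection} \cite{CL}: $G=0$ and $|n\cdot v|R$ is the Cercignani--Lampis kernel, with accommodation coefficients $r_\perp\in(0,1]$ and $r_\parallel\in(0,2)$.
\end{enumerate}
The initial datum $F_0$ and the functions $G,R$ are assumed to be restrictions of real $C^\infty$ functions on the whole space such that, for all $\beta$ and $\ell$,
\begin{equation*}
|\partial^\beta F_0|+|\partial^\beta G|\le C_{\beta,\ell}\jb{v}^{-\ell},\qquad
|\partial^\beta R|\le C_{\beta,\ell}\jb{v}^{-\ell}\jb{u}^{C_{\beta,\ell}}.
\end{equation*}
Here $\jb{v}=(1+|v|^2)^{1/2}$. The only compatibility condition is $F_0=J[F_0]$ on $\gamma_-$ at $t=0$.

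Kim \cite{Kim} showed that a non-convex wall makes $F$ jump along the rays tangent to it. Collisions carry the influence of these jumps to every point of the gas. Our aim is to determine how much smoothness survives.

\subsection{Domain}
The domain $\Omega$ is any bounded open set with $C^\infty$ boundary. Nothing is assumed about its curvature, so a line may touch the wall infinitely often and to infinite order. We fix a smooth function $\zeta$ which is negative in $\Omega$, positive outside $\bar\Omega$, equal to the signed distance near $\partial\Omega$, and constant far away. We extend the normal by $n=\nabla\zeta$, so that $J[f]$ makes sense for all $x\in\bar\Omega$. The \textbf{backward exit time} and \textbf{position} are
\begin{equation*}
\tb(x,v)=\sup\big(\{0\}\cup\{\tau>0:x-sv\in\Omega\text{ for }0<s<\tau\}\big),\qquad \xb=x-\tb v.
\end{equation*}

We treat two problems together. In the \textbf{unsteady problem} the phase space is $\PP=[0,T]\times\bar\Omega\times\R^3$, of dimension $d=7$, with $T<\infty$ arbitrary. In the \textbf{steady problem} nothing depends on $t$, and $\PP=\bar\Omega\times\R^3$ has dimension $d=6$. In that case we put $F_0=0$ and ignore all conditions at $t=0$.

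\subsection{Bounded Solutions and Singular Set}
For $z=(t,x,v)$ write $z_s=(t-s,x-sv,v)$ and $E(z,s)=\exp(-\int_0^s\nu[f](z_\tau)d\tau)$. The Duhamel formula stopped after a backward time $\sigma$ is
\begin{equation}
\DD_f(z,\sigma)=\int_0^{\min(t,\sigma)}Q_+(f,f)(z_s)E(z,s)\,ds+
\begin{cases}F_0(x-tv,v)E(z,t),&t\le\sigma,\\ J[f](z_\sigma)E(z,\sigma),&t>\sigma.\end{cases}\label{duhamel}
\end{equation}
In the steady problem the integral runs up to $\sigma$ and the second line is always used; it is zero if $\sigma=\infty$. Put $\Psi f(z)=\DD_f(z,\tb(x,v))$.

\begin{definition}
A \textbf{bounded solution} is a real Borel function $F$ on $\PP$ with $F=\Psi F$ and $\sup\jb{v}^\ell|F|<\infty$ for every $\ell$. In the steady problem we also require $\nu[F]\ge c\jb{v}^\gamma$ for some $c>0$.
\end{definition}

If $F=\Psi F$ holds only almost everywhere, in $\PP$ and on the outgoing boundary, then $\Psi^2F$ is a representative for which it holds everywhere. Examples are the global solutions near a Maxwellian of \cite{Guo}, the large local solutions of \cite{GKTT-BV}, and the steady states of \cite{EGKM}.

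\begin{definition}
An interior point $z$ is \textbf{regular} for $F$ if for every $k$ there is a polynomial $P$ with $F(z+y)=P(y)+o(|y|^k)$ as $y\to0$. We then put $\nabla^kF(z)=\nabla^kP(0)$. All other points form the \textbf{singular set} $\mathfrak{S}(F)$.
\end{definition}

We extend $F$ by zero to $\R^d$ and write $\Delta_y^r$ for the $r$-th difference with step $y$. For $0<p<\infty$ and $s>0$, a function $F\in L^p$ belongs to $B^s_{p,p}$ if
\begin{equation*}
\int_0^1h^{-sp}\sup_{|y|\le h}\|\Delta^r_yF\|_{L^p}^p\,\frac{dh}{h}<\infty
\end{equation*}
for some integer $r>s$.

\subsection{Main Result}
\begin{theorem}[Partial Regularity]\label{partial}
Let $\Omega$ be a smooth bounded domain and let $F$ be a bounded solution of (\ref{boltzmann}), (\ref{bc}), steady or unsteady. Then $\mathfrak{S}(F)$ has Hausdorff dimension at most $d-1$. For every polynomial $\pi$, the singular set of the moment $\int F\pi(v)dv$ also has Hausdorff codimension at least one, in space-time or in space respectively.
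\end{theorem}

The next result is quantitative and holds up to the wall.

\begin{theorem}[Estimates of All Orders]\label{besov}
Under the same assumptions,
\begin{enumerate}
\item $F\in B^s_{p,p}(\R^d)$ for all $0<p<\infty$ and $0<s<1/p$;
\item $\nabla^kF\in L^p(\PP)$ for all $k\ge1$ and $0<p<1/k$.
\end{enumerate}
\end{theorem}

On the scale $B^s_{p,p}$, a Boltzmann solution is therefore as regular as the indicator function of a ball. One cannot ask for more.

\begin{theorem}[Optimality]\label{optimal}
Consider the unsteady problem for hard spheres.
\begin{enumerate}
\item Suppose $v_0\cdot\nabla^2\zeta(x_0)v_0<0$ for some $x_0\in\partial\Omega$ and some tangent vector $v_0$. Then there is a bounded solution $F\ge0$ with $\dim\mathfrak{S}(F)=d-1$ and $F\notin B^{1/p}_{p,p}$ for all $0<p<\infty$.
\item There are a smooth bounded domain, an integer $k_0$, and a bounded solution $F\ge0$ with smooth data, such that the points near which $F$ is not of class $C^{k_0}$ form a set of positive Lebesgue measure. The wall law combines in-flow with partial diffuse reflection.
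\end{enumerate}
\end{theorem}

Thus solutions in smooth domains need not be piecewise smooth, and regular points in Theorem \ref{partial} cannot be replaced by open sets of smoothness. Specular and bounce-back reflection are not of the form (\ref{bc}), and we prove nothing about them.

\subsection{Previous Works and Significance of This Work}
The discontinuity around a convex body was analysed by Sone and Takata \cite{ST}; see \cite{ABDG} for a linear model of boundary-induced jumps. Guo \cite{Guo} constructed global bounded solutions and proved their continuity away from the grazing boundary in strictly convex domains. Kim \cite{Kim} proved formation and propagation of discontinuity in non-convex domains, and continuity away from the grazing rays. Steady solutions are treated in \cite{EGKM}.

For derivatives in general non-convex domains, the strongest published result known to us is the BV estimate of Guo, Kim, Tonon and Trescases \cite{GKTT-BV}. In strictly convex domains there are weighted $C^1$ and $W^{1,p}$ estimates, with examples of second derivatives that blow up at the wall \cite{GKTT}. For steady problems in such domains there are gradient estimates \cite{CHK} and $C^{1,\beta}$ estimates \cite{CK}. H\"older estimates for specular reflection outside a convex obstacle are in \cite{KL}.

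These results leave open whether the solution in a non-convex domain has higher derivatives at any point. Theorems \ref{partial} and \ref{besov} give derivatives of every order, with the optimal dimension of the exceptional set and the optimal Besov range, without smallness or geometric assumptions. At $p=1$, Theorem \ref{besov} does not recover the endpoint BV estimate; its main content is the range $p<1$, where $s$ is arbitrarily large. The use of $p<1$ to measure high smoothness in the presence of jumps follows DeVore and Lucier \cite{DL}, who treated one-dimensional scalar conservation laws.

\subsection{Main Ingredients of the Proofs}
\textbf{1. High Frequencies Are Determined by Low Frequencies.} We never differentiate the equation. The only smoothing we use is a small H\"older gain for $\Psi^3$. It combines velocity averaging \cite{GLPS}, the Radon transform structure of $Q_+$ \cite{Lions,Wennberg}, and the change of variables along trajectories used in \cite{Guo}. The gain cannot be iterated, since the wall creates new jumps at each step. It does imply that $F$ can be rebuilt from functions smooth at scale $\lambda^{-1}$, with error $\lambda^{-N}$, by a number of applications of $\Psi$ which is \emph{independent of} $\lambda$. This is in the spirit of approximate inertial manifolds \cite{FMT}.

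\medskip\noindent
\textbf{2. An Algebra Preserved by the Equation.} We consider sums of terms $\phi\circ\theta$, with $\phi$ smooth and $\theta$ semialgebraic. The factor $\phi$ carries the unknown low frequencies, and $\theta$ carries the shadows. Using the cellular Yomdin--Gromov lemma \cite{BN}, we show that this class is closed under integration. Hence we never need to locate the singularities produced by repeated collisions and reflections.

\medskip\noindent
\textbf{3. Few Polynomial Patches.} As in Yomdin's work on entropy \cite{Yomdin}, we replace smooth objects locally by Taylor polynomials. A $C^\infty$ wall is approximated to accuracy $\lambda^{-N}$ by only $\lambda^\eta$ patches, for any $N$ and $\eta>0$. So $F$ is approximated to any order by very few terms, each of which is singular only near a hypersurface.

\subsection{Structure of Paper}
Section 2 contains estimates for the collision operator and the exit time. Section 3 proves the H\"older gain. Section 4 constructs the algebra. Theorems \ref{partial} and \ref{besov} are proved in Section 5, and Theorem \ref{optimal} in Section 6.

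\section{Preliminary}
Let $\XX$ be the space of complex Borel functions on $\PP$ for which all the norms $\sup\jb{v}^\ell|f|$ are finite. A set is bounded in $\XX$ if each norm is bounded on it. For functions on $\PP$, the notation $f=O(\varepsilon)$ means $|f|\le C_\ell\varepsilon\jb{v}^{-\ell}$ for every $\ell$. A set is \textbf{admissible} if it is bounded in $\XX$ and, in the steady problem, $\mathrm{Re}\,\nu[f]\ge c\jb{v}^\gamma$ on it.

Constants $C,c>0$ may depend on the data and on the bounded sets involved. The letter $\alpha$ denotes a positive \emph{absolute} exponent, which may decrease from line to line. We put $D=1+\mathrm{diam}\,\Omega$.

We call $\nu[f]$, $Q_+(f,f)$ and $J[f]$ the \textbf{coefficients} of $f$. Since $\jb{u'}\jb{v'}\ge\max(\jb{u},\jb{v})$, on bounded sets we have $Q_+(f,f)=O(1)$. Also $J[f]=O(1)$ and $|\nu[f]|\le C\jb{v}^\gamma$. On admissible sets,
\begin{equation}
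|E(z,s)|\le Ce^{-cs}\label{damping}
\end{equation}
as long as the trajectory stays in $\PP$. In the unsteady problem this holds because $s\le T$ and $s\jb{v}\le T+D$. Thus $\Psi$ maps admissible sets to bounded sets.

The coefficients are controlled by a weak norm in velocity,
\begin{equation*}
\|f\|_*=\sup\Big\{\Big|\int f\varphi\,dv\Big|:\ |\varphi|\le1,\ |\nabla\varphi|\le1\Big\}\le\|f\|_{L^1_v}.
\end{equation*}

\begin{lemma}\label{weak}
Let $f,g$ lie in a bounded set, and suppose $\|f-g\|_*\le\varepsilon$ at a point $(t,x)$. At that point,
\begin{equation*}
|\nu[f]-\nu[g]|\le C\jb{v}^\gamma\varepsilon^\alpha,\quad Q_+(f,f)-Q_+(g,g)=O(\varepsilon^\alpha),\quad J[f]-J[g]=O(\varepsilon^\alpha).
\end{equation*}
\end{lemma}
\begin{proof}
We may assume $\varepsilon$ small. If $|\varphi|+|\nabla\varphi|\le\jb{u}^m$ with $m\ge1$, a cutoff at $|u|=\varepsilon^{-1/(2m)}$ gives $|\int(f-g)\varphi|\le C\varepsilon^{1/2}$. This settles $J$. It also settles $\nu$, after cutting out the ball $|u-v|\le\varepsilon^{1/4}$.

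It remains to bound $Q_+(f_1,f_2)$ when one factor has $\|f_i\|_*\le\varepsilon$. An unweighted bound is enough, because interpolation with $Q_+=O(1)$ restores all weights and only halves the exponent. Write $u=v+r\omega+\rho\sigma$ with $\sigma\in\mathbb{S}^2$ orthogonal to $\omega$. Then $v'=v+r\omega$, $u'=v+\rho\sigma$, and
\begin{equation}
Q_+(f_1,f_2)(v)=\int_0^\infty\!\!\int_0^\infty k(r,\rho)\int_{\mathbb{S}^2}\mathcal{F}[f_1(v+\rho\,\cdot)](\omega)\,f_2(v+r\omega)\,d\omega\, dr d\rho.\label{funk}
\end{equation}
Here $k=2\rho(r^2+\rho^2)^{\gamma/2}q_0(r/\sqrt{r^2+\rho^2})$ satisfies $|k|+|\nabla k|\le C(1+r+\rho)^2$. The operator $\mathcal{F}$ integrates over great circles. On spherical harmonics of degree $j$ its eigenvalue is $2\pi P_j(0)$, where $P_j$ is the Legendre polynomial, and $|P_j(0)|\le C(1+j)^{-1/2}$.

If $|v|>1/\delta$, then $|Q_+|\le C\delta$. Otherwise we insert smooth cutoffs to $r,\rho\le3/\delta$, at a cost $C\delta$. Harmonics of degree larger than $N$ contribute at most $C\delta^{-4}N^{-1/2}$. For each remaining harmonic, integrate first in the variables of the small factor. This gives an integral $\int f_i(v+w)\varphi(w)dw$ with
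\begin{equation*}
|\varphi(w)|+|w||\nabla\varphi(w)|\le C(N/\delta)^{C_0}|w|^{-2},
\end{equation*}
where $C_0$ is absolute. Cutting at $|w|=\varepsilon^{1/4}$ bounds it by $C(N/\delta)^{C_0}\varepsilon^{1/4}$. Take $N\sim\delta^{-10}$ and let $\delta$ be a small power of $\varepsilon$.
\end{proof}

Write $\DD_{f,H}$ and $\Psi_Hf$ for the expressions obtained by replacing $J[f]$ in (\ref{duhamel}) by a given function $H=O(1)$. By Lemma \ref{weak} and (\ref{damping}), on admissible sets
\begin{equation}
|\Psi_Hf-\Psi_Hg|(z)\le C_\ell\jb{v}^{-\ell}\int_0^{\min(t,\tb)}e^{-cs}\|(f-g)(t-s,x-sv)\|_*^\alpha\,ds,\label{alongray}
\end{equation}
with upper limit $\tb$ in the steady problem. Including the difference of the boundary terms, we get
\begin{equation}
\sup_{t,x}\|f-g\|_*\le\varepsilon\quad\Longrightarrow\quad\Psi f-\Psi g=O(\varepsilon^\alpha).\label{weakstrong}
\end{equation}

We next discard the nearly tangent rays. For small $\delta$, call $v=|v|\omega$ \textbf{$\delta$-good} for $x\in\bar\Omega$ if $|v|\ge\delta$ and there is no $s\in[0,D]$ with
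\begin{equation}
|\zeta(x-s\omega)|\le\delta^2\quad\text{and}\quad|\omega\cdot n(x-s\omega)|\le\delta.\label{tangent}
\end{equation}
For $g\in C^1([0,D])$ let $l(g)=\sup(\{0\}\cup\{s:g<0\text{ on }(0,s)\})$. For $g(s)=\zeta(x-s\omega)$ this is $|v|\tb(x,v)$.

\begin{lemma}\label{geometry}
1. Uniformly in $x\in\bar\Omega$, the velocities that are not $\delta$-good have measure at most $C\delta^{1/3}$ with respect to $\jb{v}^{-4}dv$.
\newline 2. Let $v$ be $\delta$-good and $g(s)=\zeta(x-s\omega)$. Suppose $\tilde g(0)\le0$ and $\|\tilde g-g\|_{C^1}\le\varepsilon\le\delta^2/2$. Then $|l(\tilde g)-l(g)|\le\varepsilon/\delta$, and $\tilde g$ has no zero other than $l(\tilde g)$ within distance $c\delta^2$ of $l(g)$.
\end{lemma}
\begin{proof}
1. If (\ref{tangent}) holds with $s\le\delta^{1/3}$, then $|n(x)|=1$ and $|\omega\cdot n(x)|\le C\delta^{1/3}$. Such directions have measure at most $C\delta^{1/3}$. If it holds with $s>\delta^{1/3}$, then $|\zeta|\le C\delta^2$ on the part $[s,s+\delta]$ of the ray. The shell $\{|\zeta|\le C\delta^2\}$ has volume at most $C\delta^2$. In polar coordinates about $x$, the measure $m$ of these directions therefore satisfies $m\,\delta^{2/3}\delta\le C\delta^2$.

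2. On each component of $\{|g|\le\delta^2\}$ we have $|g'|>\delta$, and $\tilde g'$ has the sign of $g'$. These components contain all zeros of both functions. So for each function $l$ is the first zero with positive derivative. A component on which $g$ increases ends with $g=\delta^2$, unless it reaches $D$. Hence the first such component $I$ is the one containing $l(g)$, and it ends before $D$. We have $\tilde g\le0$ at the left end of $I$ and $\tilde g>0$ at its right end. So $l(\tilde g)$ is the only zero of $\tilde g$ in $I$. The claims follow from $|g(l(\tilde g))|\le\varepsilon$ and $\delta<g'\le C$ on $I$.
\end{proof}

\begin{lemma}\label{compare}
Let $f$ lie in an admissible set, let $0<a\le1\le A$, and let $H=O(1)$ satisfy $H(0,\cdot)=F_0$ on $\gamma_-$. Suppose that moving $(t,x)$ by any distance $h$ changes $\nu[f]$ by at most $CA\jb{v}h^a$, and changes $Q_+(f,f)$ and $H$ by $O(Ah^a)$. If $n(\xb(x,v))\cdot v<0$ and
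\begin{equation*}
|t-t'|+|x-x'|+\jb{v}|\sigma-\tb(x,v)|\le h\le1,
\end{equation*}
and the segment from $x'$ to $x'-\sigma v$ lies in $\bar\Omega$, then
\begin{equation*}
\DD_{f,H}(t',x',v,\sigma)-\Psi_Hf(t,x,v)=O(Ah^a).
\end{equation*}
If $x'-\sigma v\in\partial\Omega$, the hypotheses on $H$ are needed only on the wall.
\end{lemma}
\begin{proof}
The two trajectories stay within distance $h$, and their durations differ by at most $h$. With (\ref{damping}), this controls the integrals and the factors $E$. It also controls the entry values when both come from $F_0$ or both from $H$. If one comes from $F_0$ and the other from $H$, then $|t-\tb|\le2h$. Both entry values are then within $O(Ah^a)$ of $H(0,\xb,v)=F_0(\xb,v)$.
\end{proof}

Finally we fix a mollifier $P_\lambda$, for large $\lambda$. Extend $f$ by composing with a Lipschitz retraction onto $[0,T]\times\bar\Omega$ and multiplying by a cutoff equal to one near that set. Then convolve, at scale $\lambda^{-1}$, with a non-negative smooth compactly supported product kernel of integral one, supported in $\{t>0\}$. The operator $P_\lambda$ maps admissible sets to admissible sets, and $\partial^\beta P_\lambda f=O(\lambda^{|\beta|})$ on bounded sets. If $f$ vanishes at $t=0$, so does $P_\lambda f$. Put
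\begin{equation*}
[f]_a=\sup\frac{\|f(t,x)-f(t',x')\|_{L^1_v}}{(|t-t'|+|x-x'|)^a}.
\end{equation*}
On bounded sets, $[f]_a\le C$ implies
\begin{equation}
[P_\lambda f]_a\le C,\qquad\sup_{t,x}\|f-P_\lambda f\|_*\le C\lambda^{-a}.\label{mollify}
\end{equation}

\section{H\"older Continuity of the Iteration}
\begin{proposition}\label{gain}
If $f$, $\Psi f$ and $\Psi^2f$ lie in an admissible set, then $[\Psi^3f]_\alpha\le C$.
\end{proposition}

The proof uses an integrated form of (\ref{mollify}), with $T=1$ in the steady problem:
\begin{equation}
\int_0^T\!\!\int_\Omega\|g-P_\lambda g\|_*\,dxdt\le C\lambda^{-a}\quad\text{for all large }\lambda.\label{mean}
\end{equation}

\subsection{Velocity Averaging}
\begin{lemma}\label{averaging}
For $f$ in an admissible set, $g=\Psi f$ satisfies (\ref{mean}) with $a=1/7$.
\end{lemma}
\begin{proof}
In the interior, $(\partial_t+v\cdot\nabla_x)g=Q_+(f,f)-\nu[f]g=O(1)$. Let $\chi(t,x)$ be a cutoff in $(0,T)\times\Omega$, equal to one at distance $\delta$ or more from the boundary. Then $U=\jb{v}^2\chi g$ satisfies $U=O(1)$ and $(\partial_t+v\cdot\nabla_x)U=O(\delta^{-1})$. Let $(\tau,k,w)$ be dual to $(t,x,v)$. We have
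\begin{equation*}
\int\frac{\jb{v}^{-4}dv}{1+(\tau+k\cdot v)^2}=\frac{\pi^2(1+|k|)}{(1+|k|)^2+\tau^2}\le\frac{C}{1+|\tau|+|k|}.
\end{equation*}
The Cauchy--Schwarz inequality in $v$ gives $\iint(|\tau|+|k|)|\hat U(\tau,k,w)|^2d\tau dk\le C\delta^{-2}$ for every $w$. Split at $|w|=1/\delta$. Mollification in $(t,x)$ then changes $U$ by at most $C(\delta^2+\delta^{-5}\lambda^{-1})^{1/2}$ in $L^2_{t,x}H^{-1}_v$.

Now $\|\varphi\|_*\le C\|\jb{v}^2\varphi\|_{H^{-1}}$. Mollification in $v$ costs $C/\lambda$ in $\|\cdot\|_*$, and the points within $2\delta$ of the boundary contribute $C\delta$. Take $\delta=\lambda^{-1/7}$.
\end{proof}

Suppose $g$ lies in an admissible set and satisfies (\ref{mean}). Apply (\ref{alongray}) to $g$ and $P_\lambda g$, and integrate in $v$. The times $s<\delta$ contribute $C\delta$. For $s>\delta$ the substitution $y=x-sv$ and H\"older's inequality give $C\delta^{-3}\lambda^{-a\alpha}$. Optimizing in $\delta$,
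\begin{equation}
\sup_{t,x}\|\Psi_Hg-\Psi_HP_\lambda g\|_{L^1_v}\le C\lambda^{-a\alpha}.\label{replace}
\end{equation}

\subsection{Estimate in the Gas}
\begin{lemma}\label{interior}
Let $g$ lie in an admissible set and satisfy (\ref{mean}). Let $H=O(1)$, with $H(0,\cdot)=F_0$ on $\gamma_-$, change by $O(h^a)$ when $(t,x)$ moves by $h$ on the wall. Then $[\Psi_Hg]_{a'}\le C$, where $a'>0$ depends only on $a$.
\end{lemma}
\begin{proof}
Let $|t-t'|+|x-x'|=h\le\delta^3$. If $v$ is $\delta$-good for $x$, Lemma \ref{geometry} gives $\jb{v}|\tb(x,v)-\tb(x',v)|\le Ch\delta^{-2}$. Apply Lemma \ref{compare} to $P_\lambda g$, with $A=\lambda$. Adding (\ref{replace}) and the contribution of the other velocities,
\begin{equation*}
\|\Psi_Hg(t,x)-\Psi_Hg(t',x')\|_{L^1_v}\le C\big(\lambda^{-a\alpha}+\delta^{1/3}+\lambda(h\delta^{-2})^a\big).
\end{equation*}
Take $\delta=h^{1/4}$ and $\lambda=h^{-a/4}$.
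\end{proof}

\subsection{Estimate on the Wall}
\begin{lemma}\label{wall}
Let $g$ lie in an admissible set and satisfy (\ref{mean}) with $a=1/7$. Then $J[\Psi g]$ changes by $O(h^\alpha)$ when $(t,x)$ moves by $h$ on the wall.
\end{lemma}
\begin{proof}
Write $\Psi g=\Psi_{F_0}g+K(z_{\tb})E(z,\tb)$, where $K=J[g]-F_0$ is extended by zero to $t\le0$ in the unsteady problem. Lemmas \ref{interior} and \ref{weak} treat the first term. In the second, (\ref{replace}) and Lemma \ref{weak} allow us to compute $E$ from $P_\lambda g$, at a cost $O(\lambda^{-\alpha})$ in $J$. Note that $K$ and $\nabla_vK$ are $O(1)$, although $K$ has no regularity in $(t,x)$.

For $x\in\partial\Omega$, let $\kappa_{t,x}$ be the image of the measure $(n(x)\cdot v)_+\jb{v}^{-5}dv$ under $v\mapsto(s,y)=(t-\tb,\xb)\in\R\times\partial\Omega$. Its total mass does not depend on $(t,x)$. The inverse map is $v=(x-y)/(t-s)$, and on the image
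\begin{equation}
d\kappa_{t,x}=(n(x)\cdot v)\,|n(y)\cdot v|\,\jb{v}^{-5}(t-s)^{-3}\,ds\,dS(y).\label{density}
\end{equation}
The remaining contribution to $J[\Psi g](t,x,w)$ is
\begin{equation*}
\int M_{t,x}\,d\kappa_{t,x},\qquad M_{t,x}(s,y)=\jb{v}^5R(t,x,w,v)K(s,y,v)E(t,x,v,t-s),
\end{equation*}
where $|M_{t,x}|\le C_\ell\jb{w}^{-\ell}$.

Let $(t',x')$ be a wall point at distance $h\le\delta^5$. Let $\Gamma$ be the image of the outgoing velocities that are $\delta$-good for $x$ and satisfy $|v|\le1/\delta$. On $\Gamma$ we have
\begin{equation*}
|x-y|\ge c\delta,\qquad c\delta^2\le t-s\le D/\delta,\qquad n(x)\cdot v\ge\delta^2,\qquad|n(y)\cdot v|\ge\delta^2.
\end{equation*}
The directions of $x-y$ and $x'-y$ differ by at most $Ch/\delta$. By the uniqueness statement in Lemma \ref{geometry}, $y$ is also the exit point of the ray from $x'$ toward $y$. So (\ref{density}) holds on $\Gamma$ for both measures. There the ratio of the densities differs from $1$ by at most $Ch\delta^{-C_0}$, with $C_0$ absolute. Since $K$ is evaluated at the same $(s,y)$,
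\begin{equation*}
|M_{t,x}-M_{t',x'}|\le C_\ell\lambda h\delta^{-C_0}\jb{w}^{-\ell}\quad\text{on }\Gamma.
\end{equation*}
We have $\kappa_{t,x}(\Gamma^c)\le C\delta^{1/3}$. Equality of the total masses gives $\kappa_{t',x'}(\Gamma^c)\le C(\delta^{1/3}+h\delta^{-C_0})$. The whole difference is therefore $O(\lambda^{-\alpha}+\delta^{1/3}+\lambda h\delta^{-C_0})$. Take $\delta=\lambda^{-1}$ equal to a small power of $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gain}]
Both $\Psi f$ and $\Psi^2f$ satisfy (\ref{mean}). By Lemma \ref{wall}, $H=J[\Psi^2f]$ is H\"older continuous on the wall. Since $\Psi^2f=F_0$ at $t=0$, compatibility gives $H(0,\cdot)=F_0$ on $\gamma_-$. Apply Lemma \ref{interior} with $g=\Psi^2f$.
\end{proof}

\section{Semialgebraic Structure of the Iteration}
A set has \emph{complexity} at most $C$ if it is a Boolean combination of at most $C$ polynomial inequalities of degree at most $C$, in at most $C$ variables. The complexity of a map is that of its graph. By the Tarski--Seidenberg theorem, a fixed first-order formula applied to sets of bounded complexity gives a set of bounded complexity \cite{BCR}. We use two further results.

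\medskip\noindent
\textbf{Cellular parametrization} \cite{BN}. Let $\theta:(0,1)^m\to[0,1]^{m'}$ have complexity at most $C$, and let $r\in\mathbb{N}$. Then $(0,1)^m$ is the union of the images of at most $C'=C'(C,r)$ maps $\psi$ of complexity at most $C'$, with these properties. The domain of $\psi$ is a product of $m$ factors, each $(0,1)$ or $\{0\}$. Its $i$-th component depends only on the first $i$ variables and is strictly monotone in the $i$-th. The maps $\psi$ and $\theta\circ\psi$ have $C^r$ norm at most $C'$. (As remarked in \cite{BN}, uniformity follows by placing the coefficients first among the variables.)

\medskip\noindent
\textbf{Cell decomposition} \cite{CEGS}. Given $K$ subsets of $\R^6$ of complexity at most $C$, there is a partition of $\R^6$, compatible with all of them, into at most $C'K^{C_0}$ sets of complexity at most $C'$. Here $C'=C'(C)$, and $C_0$ is absolute.

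\subsection{Tame Families}
\begin{definition}
Let $f=(f_\lambda)$ be a family of real functions on a set $X\subset\R^m$. We write $f\in\TT_\eta$ if for every $r\in\mathbb{N}$ there is $C\ge1$ such that, for all $\lambda\ge C$,
\begin{equation}
\Big|f_\lambda-\sum_{i\le C\lambda^\eta}\phi_i\circ\theta_i\Big|\le C\lambda^{-r}\quad\text{on }X\cap B(0,\lambda^{1/C})\label{tame}
\end{equation}
for some maps $\theta_i:\R^m\to[0,1]^{m_i}$ of complexity at most $C$ and some functions $\phi_i$ with
\begin{equation*}
\|\phi_i\|_{C^j([0,1]^{m_i})}\le C\lambda^{j+\eta},\qquad0\le j\le r.
\end{equation*}
Both $\phi_i$ and $\theta_i$ may depend on $\lambda$. The family is \textbf{tame} if it lies in $\TT_\eta$ for every $\eta>0$.
\end{definition}

\begin{lemma}\label{algebra}
1. $\TT_\eta$ is a vector space, and $\TT_\eta\cdot\TT_{\eta'}\subset\TT_{\eta+\eta'}$. Suppose that for every $N$ the family $f$ is within $C_N\lambda^{-N}$ of a member of $\TT_\eta$ on $X\cap B(0,\lambda^{1/C_N})$. Then $f\in\TT_\eta$.
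\newline 2. The following are tame: smooth functions on $\R^m$ with $|\partial^\beta f_\lambda|\le C_\beta\lambda^{|\beta|}\jb{z}^{C_\beta}$; functions of bounded complexity with $|f_\lambda|\le C\jb{z}^C$; the function $|z|^\gamma$; and the function $(n(x)\cdot u)_+$.
\newline 3. Let $f\in\TT_\eta$, and let $k_\lambda:X'\to X$ satisfy $|k_\lambda(z)|\le C(\jb{z}\log\lambda)^C$. Suppose $k_\lambda$ agrees with a map of bounded complexity on each part of a partition into $C\lambda^{\eta'}$ sets of bounded complexity, where $\eta'\ge0$. Then $f\circ k\in\TT_{\eta+\eta'}$.
\end{lemma}
\begin{proof}
Part 1 follows from the Leibniz rule, since $r$ is arbitrary and the sums in (\ref{tame}) are bounded by $C\lambda^{2\eta}$. For Part 3, compose each $\theta_i$ with each piece of $k_\lambda$, and add the indicator of the piece as one more component.

For a smooth function in Part 2, let $\theta$ rescale $B(0,\lambda^{1/C})$ into the unit cube. If $C$ is large in terms of $r$ and $\eta$, the rescaling and the polynomial weights cost at most $\lambda^\eta$. For a function of bounded complexity, let $\theta$ be a rescaled truncation of it, with $\phi$ affine. For $|z|^\gamma$ with $\gamma>0$, use one term $2^{i\gamma}(2^{-i}|z|)^\gamma$ on each dyadic shell; $C\log\lambda$ shells give accuracy $\lambda^{-r}$. For $(n\cdot u)_+$, replace $n$ by Taylor polynomials of high degree on cubes of side $\lambda^{-\eta/3}$.
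\end{proof}

The integral of a semialgebraic function need not be semialgebraic. The smooth factors $\phi_i$ absorb this defect.

\begin{lemma}[Integration]\label{integration}
If $f\in\TT_\eta$ on $X\times(0,1)$, then $\int_0^1f(z,y)dy\in\TT_\eta$ on $X$. If $f\in\TT_\eta$ on $X\times\R^j$ and $|f|\le C_\ell\jb{z}^{C_\ell}\jb{y}^{-\ell}$ for all $\ell$, then $\int f\,dy\in\TT_{2\eta}$.
\end{lemma}
\begin{proof}
For the first claim it suffices to integrate one term $\phi\circ\theta$. Identify $\R^m$ with $(0,1)^m$ by a fixed semialgebraic homeomorphism, and take a cellular parametrization of $\theta$ on $(0,1)^{m+1}$ of order $r+2$. A chart whose last factor is $\{0\}$ meets each vertical line at most once, so we discard it. The other charts have the form $\psi_i(w,y)=(\psi_i'(w),\psi_i''(w,y))$, with $\psi_i'$ injective.

If $z=\psi_i'(w)$, put $w_i(z)=w$ and let $I_i(z)$ be the interval $\psi_i''(w,(0,1))$. Otherwise let $I_i(z)$ be empty and $w_i(z)=0$. These intervals cover $(0,1)$ up to finitely many points. The set $I_i(z)\setminus\bigcup_{i'<i}I_{i'}(z)$ is a union of boundedly many intervals. Let $a_{il}(z),b_{il}(z)\in[0,1]$ be the values of $y$ corresponding to their left and right ends, with $a_{il}=b_{il}=0$ for an absent interval. All these functions of $z$ have bounded complexity, and
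\begin{align*}
\int_0^1\phi(\theta(z,y))\,dy&=\sum_{i,l}\phi_i\big(w_i(z),a_{il}(z),b_{il}(z)\big),\\
\phi_i(w,a,b)&=\int_a^b\phi\big(\theta\circ\psi_i(w,y)\big)\,\partial_y\psi_i''(w,y)\,dy.
\end{align*}
Each $\phi_i$ extends to the closed cube, with $\|\phi_i\|_{C^j}\le C\|\phi\|_{C^j}$ for $j\le r$. The number of terms has only been multiplied by a constant.

For the second claim, restrict $y$ to a cube of side $\lambda^{1/C'}$, with $C'$ so large that (\ref{tame}) applies and the volume is at most $\lambda^\eta$. Rescale and integrate one variable at a time. The tail is at most $C\lambda^{-r}$ for $|z|\le\lambda^{1/C''}$, if we choose first $\ell$ and then $C''$ large.
\end{proof}

The velocities $u',v'$ are polynomials in $(u,v,\omega)$, and the kernel $B$ is tame. Parametrize each hemisphere stereographically over a disc. Lemmas \ref{algebra} and \ref{integration} then give an absolute constant $C_1$ such that
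\begin{equation}
\begin{gathered}
\text{if $g\in\TT_\eta$ is bounded in $\XX$,}\\
\text{then its coefficients and its moments lie in $\TT_{C_1\eta}$.}
\end{gathered}\label{coefficients}
\end{equation}

\subsection{Approximation of the Exit Time}
\begin{lemma}\label{exit}
Let $\eta>0$, $L\ge1$ and $\varepsilon=\lambda^{-L}$. For large $\lambda$ there are functions $p(x)$ and $\tilde t(x,v)\in[0,\infty]$ on $\bar\Omega\times\R^3$ with the following properties.
\newline 1. $p-sv\in\bar\Omega$ for $0\le s<\tilde t$.
\newline 2. If $v$ is $\varepsilon^{1/4}$-good for $x$, then $|p-x|+\jb{v}|\tilde t-\tb(x,v)|\le C\varepsilon^{1/2}$.
\newline 3. The map $(p,\min(\tilde t,\log^2\lambda))$ agrees with a map of bounded complexity on each of at most $C\lambda^{C_2\eta}$ sets of bounded complexity that partition $\R^6$. The constant $C_2$ is absolute; in particular it does not depend on $L$.
\end{lemma}
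\begin{proof}
Cover a neighborhood of $\bar\Omega$ by $K\le C\lambda^{3\eta}$ disjoint cubes of side $\lambda^{-\eta}$. On each cube let $\tilde\zeta$ be a Taylor polynomial of $\zeta$, of a fixed degree larger than $L/\eta$. Then $|\tilde\zeta-\zeta|+|\nabla\tilde\zeta-n|\le\varepsilon$. Put
\begin{equation*}
p(x)=x-4\varepsilon\nabla\tilde\zeta(x),\qquad\tilde t(x,v)=\inf\{s>0:\tilde\zeta(p(x)-sv)\ge-\varepsilon\}.
\end{equation*}
Since $|n|=1$ near the wall, $\zeta(p)\le-3\varepsilon$. So $\tilde t$ lies between the first times at which $\zeta(p-sv)$ equals $-2\varepsilon$ and $0$. This gives Part 1. Part 2 follows from Lemma \ref{geometry}, applied to $\tilde g(s)=\zeta(p-s\omega)$ and to $\tilde g+2\varepsilon$.

For $x$ in a given cube, $\min(\tilde t,\log^2\lambda)$ is the minimum of $K$ functions of bounded complexity, one for each cube the ray may visit. Apply cell decomposition to the at most $K^3$ sets that specify the cube of $x$ and compare two of these functions. This gives Part 3.
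\end{proof}

\subsection{Invariance under the Iteration}
From now on $F$ is a bounded solution. Since $F=\Psi^3F$, Proposition \ref{gain} gives $[F]_\alpha\le C$. Put
\begin{equation*}
f^0=F_0+P_\lambda(F-F_0).
\end{equation*}
Call a real admissible family $f=(f_\lambda)$ an \textbf{approximation} if, for some $a>0$,
\begin{equation*}
f|_{t=0}=F_0,\qquad[f]_a\le C,\qquad\sup_{t,x}\|f-F\|_*\le C\lambda^{-a}.
\end{equation*}
Both $F$ and $f^0$ are approximations, by (\ref{mollify}). If $f$ is an approximation, so is $\Psi f$ for large $\lambda$, with a smaller $a$. This follows from (\ref{weakstrong}) and from Lemma \ref{interior} with $H=J[f]$.

\begin{proposition}\label{invariance}
Let $f$ be an approximation with tame coefficients.
\newline 1. For all $\eta>0$ and $N\ge1$ there is $g\in\TT_\eta$, bounded in $\XX$, such that $\Psi f-g=O(\lambda^{-N})$ at every point where $v$ is $\lambda^{-N}$-good for $x$.
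\newline 2. If $w$ is tame and bounded in $\XX$, then $\Psi f+w$ has tame coefficients and tame moments.
\end{proposition}
\begin{proof}
Consider the pairs $(z,s)$ whose trajectory from $z$ to $z_s$ lies in $\PP$. On this set the function
\begin{equation*}
A(z,s)=s\int_0^1\nu[f](z_{sy})\,dy
\end{equation*}
is tame, by Lemmas \ref{algebra} and \ref{integration}. Let $A^0$ be the same function built from $f^0$. It is the restriction of a smooth function as in Lemma \ref{algebra}, and it is bounded below on our set. There $e^{-A^0}=\chi(A^0)$ for a smooth $\chi$ which is bounded with all its derivatives. Hence $e^{-A^0}$ is tame.

By Lemma \ref{weak}, $|A-A^0|\le Cs\jb{v}\lambda^{-a\alpha}$. This is at most $C\lambda^{-a\alpha/2}$ on a ball of radius $\lambda^{1/C}$. So $e^{A^0-A}$ is approximated there to every order in $\lambda^{-1}$ by polynomials in $A^0-A$, and it is tame. It follows that $E=e^{-A}$ is tame. By (\ref{duhamel}) and one more integration, $\DD_f(z,\sigma)$ is tame.

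Apply Lemma \ref{exit} with $\eta/(2C_2)$ in place of $\eta$ and with $L\ge4N$. Put
\begin{equation*}
g(t,x,v)=\DD_f\big(t,p(x),v,\min(\tilde t(x,v),\log^2\lambda)\big).
\end{equation*}
This family is bounded in $\XX$, and it lies in $\TT_\eta$ by Part 3 of Lemma \ref{algebra}. The truncation at $\log^2\lambda$ has no effect in the unsteady problem, and costs $O(e^{-c\log^2\lambda})$ in the steady one. At good points, Lemmas \ref{weak} and \ref{compare} give $\Psi f-g=O(\lambda^{-a\alpha L})$. Taking $L$ large proves Part 1.

By Lemma \ref{geometry}, $\sup_{t,x}\|\Psi f-g\|_{L^1_v}\le C\lambda^{-N/3}$. So the coefficients and moments of $\Psi f+w$ differ from those of $g+w$ by at most $C\jb{v}\lambda^{-\alpha N}$. The latter lie in $\TT_{C_1\eta}$ by (\ref{coefficients}). Since $N$ and $\eta$ are arbitrary, Part 1 of Lemma \ref{algebra} proves Part 2.
\end{proof}

\section{Regularity away from a Set of Codimension One}
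\subsection{Reconstruction from Low Frequencies}
\begin{proposition}\label{solution}
The coefficients and the moments of $F$, regarded as families independent of $\lambda$, are tame.
\end{proposition}
\begin{proof}
Starting from $f^0$, define for $j\ge1$
\begin{equation*}
F^j=\Psi f^{j-1},\qquad f^j=\Psi^3F^j+P_\lambda(F-\Psi^3F^j).
\end{equation*}
By induction all these families, and the intermediate ones $\Psi^iF^j$, are approximations. The family $f^0$ and the corrections $P_\lambda(F-\Psi^3F^j)$ are tame by Lemma \ref{algebra}. By (\ref{coefficients}) and repeated use of Proposition \ref{invariance}, every $F^j$ has tame coefficients and moments. It therefore suffices to prove that, for an absolute $\alpha_0>0$ and each fixed $j$,
\begin{equation}
F^j-F=O(\lambda^{-j\alpha_0}).\label{slaving}
\end{equation}
Let $\alpha_0$ be the product of the exponents in Proposition \ref{gain} and in (\ref{weakstrong}). The case $j=1$ follows from (\ref{mollify}) and (\ref{weakstrong}).

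Assume (\ref{slaving}). Write $F^j=F+\epsilon W$, where $\epsilon=\lambda^{-j\alpha_0}$ and $W$ is bounded in $\XX$. Let $\xi$ be complex, with $|\xi|\le c$ for a small $c$ independent of $\lambda$. By (\ref{weakstrong}), $F+\xi W$ and its first two iterates lie in an admissible set. The function $\Psi^3(F+\xi W)$ is holomorphic in $\xi$ at each point of $\PP$, and equals $F$ at $\xi=0$. It is bounded in $\XX$, and also in $[\,\cdot\,]_\alpha$ by Proposition \ref{gain}. For large $\lambda$, Cauchy's formula gives
\begin{equation*}
\Psi^3F^j=F+\epsilon W',\qquad W'=\frac1{2\pi i}\oint_{|\xi|=c}\frac{\Psi^3(F+\xi W)}{\xi(\xi-\epsilon)}\,d\xi,
\end{equation*}
where $W'$ is bounded in $\XX$ and $[W']_\alpha\le C$.

Thus $f^j=F+\epsilon W''$ with $W''=W'-P_\lambda W'$. This family is bounded in $\XX$, and $\sup\|W''\|_*\le C\lambda^{-\alpha}$. By (\ref{weakstrong}),
\begin{equation*}
\Psi(F+\xi W'')-F=O(\lambda^{-\alpha_0})\qquad\text{for }|\xi|\le c'.
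\end{equation*}
The left side is holomorphic and vanishes at $\xi=0$. By the Schwarz lemma, its value at $\xi=\epsilon$ is $O(\epsilon\lambda^{-\alpha_0})$. This is (\ref{slaving}) for $j+1$.
\end{proof}

\subsection{Local Approximation by Polynomials}
\begin{lemma}\label{derivatives}
Let $\theta:\R^m\to[0,1]^{m'}$ have bounded complexity, and let $r\in\mathbb{N}$ and $0<\delta<1\le V$. There is a set $Z$, whose $\delta$-neighborhood has volume at most $CV^m\delta$, such that at each point of $B(0,V)\setminus Z$ the map $\theta$ is locally $C^r$ and $|\nabla^j\theta|\le C\delta^{-j}$ for $j\le r$. The constant depends only on $r$ and the complexity.
\end{lemma}
\begin{proof}
The map $\theta$ is $C^{r+1}$ outside a closed semialgebraic null set \cite{BCR}. Choose finitely many directions $e$ such that, for each $j\le r$, the operators $\partial_e^j$ span all derivatives of order $j$. Almost every line parallel to $e$ splits into boundedly many intervals on which the components of $\partial_e^j\theta$, $j\le r+1$, exist and have constant sign. There the modulus of each component of $\partial_e^j\theta$, $j\le r$, is monotone. The mean value theorem and induction on $j$ give $|\partial^j_e\theta|\le C\delta^{-j}$ at distance at least $\delta$ from the endpoints.

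Let $Z$ be the subset of $B(0,V)$ where smoothness or one of these bounds fails. It has bounded complexity, and by Fubini's theorem its volume is at most $CV^m\delta$. Add to $Z$ successively the segments $[-\delta,\delta]e_i$ along the coordinate axes. The line sections have boundedly many components, so each step adds volume at most $CV^m\delta$.
\end{proof}

\begin{proposition}\label{covering}
For all $k\in\mathbb{N}$ and $\eta>0$ there are $r$ and $C$ with the following property. For $0<h\le1$, divide $\R^d$ into cubes $\mathsf{Q}$ of side $h$. Apart from exceptional cubes of total volume at most $Ch^{1-\eta}$, each cube has a polynomial $P$ of degree less than $r$ with
\begin{equation*}
|F-P|\le Ch^k\quad\text{on }3\mathsf{Q}.
\end{equation*}
The same holds for the moments of $F$.
\end{proposition}
\begin{proof}
We may assume $h$ and $\eta$ small, and it suffices to obtain the volume $Ch^{1-10\eta}$. Put $\lambda=h^{-\eta}$ and $\delta=h^{1-2\eta}$, and fix $r\ge(k+2)/\eta$. By Proposition \ref{solution}, Proposition \ref{invariance} applies to $f=F$. We obtain a radius $V=\lambda^{1/C}\le\lambda$ and a sum
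\begin{equation*}
S=\sum_{i\le C\lambda}\phi_i\circ\theta_i,\qquad\|\phi_i\|_{C^r}\le C\lambda^{r+1},
\end{equation*}
such that $|F-S|\le Ch^k$ at all points of $\PP\cap B(0,V)$ where $v$ is $h$-good.

If $3\mathsf{Q}$ is not contained in $B(0,V)$, take $P=0$ and use the decay of $F$ in $v$. Call any other cube exceptional if $3\mathsf{Q}$ meets one of three sets.

The first is $\partial\PP$. These cubes have total volume at most $CV^3h$.

The second is the set of points of $\PP$ where $v$ is not $h$-good. There either $|v|<h$, or $(x,v)$ is within $CVh$ of a point $(y+s\omega,\rho\omega)$, where $y\in\partial\Omega$, $\omega$ is a unit tangent vector at $y$, $0\le s\le D$ and $0\le\rho\le V$. Such points form a $CV$-Lipschitz image of a fixed compact five-dimensional manifold with corners. These cubes have total volume at most $CV^6h$.

The third is the union of the sets $Z$ of Lemma \ref{derivatives} for the maps $\theta_i$. Since $h\ll\delta$, these cubes have total volume at most $C\lambda V^7\delta\le Ch^{1-10\eta}$.

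For a remaining cube, either $F=0$ on $3\mathsf{Q}$, or $|F-S|\le Ch^k$ and $|\nabla^rS|\le C\lambda^{r+2}\delta^{-r}$ there. In the second case a Taylor polynomial of $S$ has error at most
\begin{equation*}
C\lambda^2(\lambda h/\delta)^r=Ch^{\eta(r-2)}\le Ch^k.
\end{equation*}
The moments are themselves tame, so the same proof applies to them without the second set.
\end{proof}

\subsection{Proof of Theorems \ref{partial} and \ref{besov}}
Apply Proposition \ref{covering} with $k+1$ in place of $k$, to the dyadic grids. Let $h_*(z)$ be the largest dyadic $h\le1$ such that $z$ lies in no exceptional cube of side at most $h$, with $h_*(z)=0$ if there is none. There are at most $Ch^{1-\eta-d}$ exceptional cubes of side $h$. Hence
\begin{equation}
\dim\{h_*=0\}\le d-1+\eta,\qquad|\{h_*<h\}|\le Ch^{1-\eta}\quad(h\le1).\label{scale}
\end{equation}

Let $h_*(z)>0$. For each dyadic $h\le h_*(z)$ there is a polynomial $P_h$ of degree less than $r$ with $|F-P_h|\le Ch^{k+1}$ on $B(z,h)$. By equivalence of norms on polynomials,
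\begin{equation*}
|\nabla^j(P_h-P_{h/2})(z)|\le Ch^{k+1-j}.
\end{equation*}
For $j\le k$ the coefficients $\nabla^jP_h(z)$ therefore converge, with error at most $Ch^{k+1-j}$. For $j>k$, summation gives $h^j|\nabla^jP_h(z)|\le C_zh^{k+1}\log(2/h)$. So $F$ has a Taylor expansion of order $k$ at $z$. As $\eta$ is arbitrary, the points without such an expansion form a set of dimension at most $d-1$. Taking the union over $k$ proves Theorem \ref{partial} for $F$. The argument for the moments is identical.

At a regular point the same estimates give, for dyadic $h\le h_*(z)$,
\begin{equation*}
|\nabla^kF(z)|\le Ch^{-k}\sup_{B(z,h)}|F|+Ch.
\end{equation*}
Choosing $h\sim\min(h_*,\jb{v}^{-\ell})$ yields $|\nabla^kF|\le C_\ell h_*^{-k}\jb{v}^{-\ell}$. By (\ref{scale}), this lies in $L^p$ if $kp<1-\eta$ and $\ell p>3$. This proves Part 2 of Theorem \ref{besov}.

For Part 1, use Proposition \ref{covering} with $k\ge2/p$, and enlarge $r$ so that $r>1/p$. Let $|y|\le h/r$. On a non-exceptional cube $|\Delta_y^rF|\le C_\ell\min(h^k,\jb{v}^{-\ell})$, and on the others it is bounded. Therefore
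\begin{equation*}
\int|\Delta^r_yF|^p\le Ch^{kp/2}+Ch^{1-\eta}\le Ch^{1-\eta}.
\end{equation*}
Taking $\eta<1-sp$ completes the proof.\ \rule{0.5em}{0.5em}

\section{Formation of Singularities}
We now take hard spheres and use the norm $\sup e^{|v|^2/4}|f|$. The operator $\jb{v}^{-1}Q_+$ is bounded in this norm, and $\jb{v}\min(t,\tb)\le T+D$. Suppose $F_0$ and $G$ are small in this norm, and $R=a(x)e^{-|v|^2/2}$ with $a$ small. Then $\Psi$ is a contraction on a small ball. Its fixed point depends holomorphically on complex amplitudes in the data, and it is non-negative for non-negative data.

\subsection{A Jump across a Hypersurface}
We prove Part 1 of Theorem \ref{optimal} by the mechanism of \cite{Kim}. Take $G=R=0$ and $F_0=\xi\varphi$. Here $0\le\varphi\in C_c^\infty(\Omega\times\R^3)$ equals one near $(x_0-t_0v_0,v_0)$, and $t_0,\xi>0$ are small.

For $(t,x,v)$ near $(2t_0,x_0+t_0v_0,v_0)$, the function $s\mapsto\zeta(x-sv)$ has a nondegenerate maximum near $s=t_0$. The maximum value is smooth, with nonzero $x$-gradient, so its zero set is a smooth hypersurface. On one side the ray misses the wall and $F=\xi+O(\xi^2)$. On the other it hits the wall and $F=O(\xi^2)$.

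The coefficients of $F$ are continuous, by Proposition \ref{gain}, Lemma \ref{weak} and the translation invariance of $Q_+$ in $v$. So $F$ extends continuously to the hypersurface from each side, with a nonzero jump. The hypersurface lies in $\mathfrak{S}(F)$, and $\sup_{|y|\le h}\|\Delta^r_yF\|_{L^p}^p\ge ch$ for each $r$ and $p$ and small $h$. This proves Part 1.

\subsection{A Singular Support of Positive Measure}
We prove Part 2. The floor of the container has infinitely many dimples. Each contains an emitting patch, a ridge and a reflecting patch, and the ridge creates a kink in the reflected flux. A rod above the floor projects these kinks into the gas.

\medskip\noindent
\textbf{Step 1: The domain.} Let $\Phi_0\le0$ be smooth, even and supported in $[-5,5]$, with
\begin{equation*}
\Phi_0=-1\text{ on }[-1,1],\quad\Phi_0(q)<-1\text{ for }1<|q|<3,\quad\Phi_0(q)=|q|-4\text{ near }|q|=3.
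\end{equation*}
Let $\mathcal{K}\subset[-\frac1{100},\frac1{100}]$ be a Cantor set of positive measure, with bounded gaps $(a_m-6l_m,a_m+6l_m)$. Put
\begin{equation*}
\Phi(x_1)=\sum_m\varepsilon_m\Phi_0\big((x_1-a_m)/l_m\big),
\end{equation*}
with $\varepsilon_m>0$ so small that $\Phi\in C^\infty$ and $|\Phi'|\le\frac1{100}$. The points $c_m=a_m-3l_m$ accumulate at every point of $\mathcal{K}$. Choose a smooth bounded domain with
\begin{equation*}
\Omega\cap[-9,9]^3=\{x\in[-9,9]^3:\ x_3>\Phi(x_1),\ (x_1+1)^2+(x_3-2)^2>1\}.
\end{equation*}
Let $U$ be the ball of radius $\frac1{10}$ about $(0,0,4)$. Arrange that the backward rays from $\bar U$ with velocity near $e_1$ first meet the wall transversally, on a flat piece.

For $x\in U$, consider the nearly vertical plane through $x$ tangent to the rod. It meets the floor along a line $y_1=c(x)$. The function $c$ is smooth, $\nabla c\ne0$, and $c(U)\supset\mathcal{K}$. A floor point $y$ with $|y_1|\le\frac1{100}$ and $|y_2|\le1$ is visible from $x$ exactly when $y_1>c(x)$.

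\medskip\noindent
\textbf{Step 2: The data.} Let $\chi(t)=e^{-1/t}\mathbf{1}_{t>0}$ and $T=8D$. Take $F_0=0$ and
\begin{equation*}
G=\chi(t)\big\{\xi_1g_1(x)\psi(v)+\xi_2g_2(x)e^{-|v|^2/2}\big\},\qquad R=\xi_3g_3(x)e^{-|v|^2/2},
\end{equation*}
with smooth non-negative functions chosen as follows. The bump $\psi$ has height one and is supported in a small ball $B(e_1,\varrho)$. The function $g_1$ is supported in $\{x_3>3\}$ and equals one where the rays of Step 1 meet the wall. In the $m$-th dimple use the coordinate $q=(y_1-a_m)/l_m$. There $g_2$ and $g_3$ are bumps supported in $|y_2|\le1$, near $q=3$ and $q=-3$ respectively, and positive at $(q,y_2)=(3,0)$ and $(-3,0)$. Their heights decrease so fast with $m$ that $g_2$ and $g_3$ are smooth. They vanish on the rest of the wall.

The solution $F_\xi$ is holomorphic and bounded for $\xi$ in a polydisc of some radius $\xi_0$. Let $F_{(1)}$, $F_{(2)}$ and $F_{(23)}$ be its Taylor coefficients of $\xi_1$, $\xi_2$ and $\xi_2\xi_3$. The first two are free transport solutions, and
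\begin{equation*}
F_{(23)}(t,x,u)=g_3(\xb)\,e^{-|u|^2/2}\,j(t-\tb,\xb),
\end{equation*}
where $j$ is the outgoing flux of $F_{(2)}$, extended by zero to negative times. The coefficients of $1$ and $\xi_3$ vanish. So does that of $\xi_1\xi_3$, since for small $\varrho$ the beam $F_{(1)}$ never reaches the floor. Hence the coefficient of $\xi_1\xi_2\xi_3$ in $Q(F_\xi,F_\xi)$ is
\begin{equation*}
\mathcal{Q}=Q(F_{(1)},F_{(23)})+Q(F_{(23)},F_{(1)}).
\end{equation*}

\medskip\noindent
\textbf{Step 3: A kink in the flux.} A reflecting patch sees no emitting patch in another dimple, since the floor rises to height zero between them. Visibility is invariant under affine maps and does not depend on the second coordinate. So we may use the profile $\Phi_0$.

The points $q=-3-b$ and $q=3+b'$ have heights $-1+b$ and $-1+b'$. To first order, the segment joining them passes above the two ends of the plateau by $(2b+b')/3$ and $(b+2b')/3$. For small $b$ and $b'$, the points therefore see each other exactly when $b'>\beta(b)$, where $\beta$ is continuous and
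\begin{equation*}
\beta(b)=\max(-2b,-b/2)+o(b).
\end{equation*}
By the change of variables in (\ref{density}), on the reflecting patch
\begin{equation*}
j(s,y)=\int_{b'>\beta(b)}\Lambda(s,b,y_2,b')\,db',
\end{equation*}
where $\Lambda\ge0$ is smooth, and positive for $s>0$ and $b=b'=0$. Thus $j$ is continuous there, and its difference quotients at $b=0$ are bounded. Its left and right derivatives in $b$ at $b=0$, that is at $y_1=c_m$, differ by $\frac32\Lambda>0$.

\medskip\noindent
\textbf{Step 4: The coefficient $\mathcal{Q}$ is not $C^2$.} Let $\mathcal{U}=\{T/2<t<T,\ x\in U,\ \psi(v)>1/2\}$. For $x\in U$, the function $F_{(1)}=\chi(t-\tb)\psi(v)$ is smooth. Also $F_{(23)}(t,x,\cdot)$ is supported in the cone $|u_1|\le u_3/10$, which stays away from $e_1$. By (\ref{funk}), on $\mathcal{U}$ we have $\mathcal{Q}(z)=\int W(z,u)F_{(23)}(t,x,u)du$, with
\begin{equation*}
W(z,u)=\frac4{|u-v|}\int_{(u-v)^\perp}F_{(1)}(t,x,v+w)\,dw-2\pi|u-v|F_{(1)}(z).
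\end{equation*}
On the cone the first term is at most $C\varrho^2$. So $W$ is smooth and negative there if $\varrho$ is small. Changing variables from $u$ to $(s,y)$ gives
\begin{equation*}
\mathcal{Q}(z)=\int_{y_1>c(x)}\Theta(z,y_1)\,dy_1,\qquad\Theta(z,y_1)=\iint\tilde W(z,s,y)g_3(y)j(s,y)\,ds\,dy_2,
\end{equation*}
where $\tilde W$ is smooth, negative for $s<t$ and zero for $s\ge t$.

The function $\Theta$ and its $z$-derivatives are continuous. By Step 3 and dominated convergence, $\Theta(z,\cdot)$ is not differentiable at any $c_m$. Now $\nabla\mathcal{Q}+\Theta(z,c(x))\nabla c$ is of class $C^1$. Hence $\mathcal{Q}$ is not $C^2$ near any point where $c(x)=c_m$. It is therefore not $C^2$ near any point of
\begin{equation*}
\Sigma=\{z\in\mathcal{U}:c(x)\in\mathcal{K}\},
\end{equation*}
which has positive measure.

\medskip\noindent
\textbf{Step 5: From the coefficient to a solution.} We use propagation of smallness from measurable sets \cite{Vessella}. There is an absolute $\kappa>0$ with the following property. If $\varphi$ is holomorphic and bounded by $1$ on the polydisc of radius $\xi_0$, and $|\varphi|\le\varepsilon$ on at least half of the real cube $I=[0,\xi_0/2]^3$, then $|\partial_1\partial_2\partial_3\varphi(0)|\le C\varepsilon^\kappa$. Fix an integer $k>3/\kappa$.

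For $z\in\Sigma$ and large $M$, let $I(z,M)$ be the set of $\xi\in I$ such that
\begin{equation*}
\|\Delta_y^kQ(F_\xi,F_\xi)\|_{L^\infty(B(z,1/M))}\le M|y|^k\quad\text{for all }|y|\le1/M.
\end{equation*}
This condition is closed in $(z,\xi)$, and the sets increase with $M$. Suppose one of them fills at least half of $I$. Testing against $L^1$ functions, we get $|\Delta^k_y\mathcal{Q}|\le C|y|^3$ near $z$. Then $\mathcal{Q}$ is $C^2$ near $z$, by the characterization of H\"older spaces through differences. This contradicts Step 4. So $\bigcup_MI(z,M)$ fills at most half of $I$.

This union contains every $\xi\in I$ for which $F_\xi$ is $C^{k+1}$ near $z$, because $Q(F_\xi,F_\xi)=(\partial_t+v\cdot\nabla_x)F_\xi$. By Fubini's theorem there is $\xi\in I$ such that $F_\xi$ fails to be $C^{k+1}$ near each point of a subset of $\Sigma$ of measure at least $|\Sigma|/2$. This proves Part 2 with $k_0=k+1$.\ \rule{0.5em}{0.5em}

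\end{document}
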